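\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\spex}{\mathrm{spex}}
\newcommand{\SPEX}{\mathrm{SPEX}}

\title{The spectral radius of graphs with no odd wheels:\\ a linear threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W_{2k+1}$ be the join of a vertex and a cycle of length $2k$. For all $k\ge2$ and $n\ge 300k$, we find every $n$-vertex $W_{2k+1}$-free graph of maximum spectral radius. Earlier results required $n$ to be sufficiently large, with a bound coming from the Triangle Removal Lemma, and Cioab\u{a}, Desai and Tait asked how $n$ must depend on $k$. Our bound answers this up to a constant factor, since for large $k$ the conclusion fails at $n=\lfloor 23k/8\rfloor$. The same proof extends Yuan's theorem on the Tur\'an number of $W_{2k+1}$ to all $n\ge300k$.
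\end{abstract}

\section{Introduction}

For a graph $F$, let $\ex(n,F)$ be the largest number of edges in an $F$-free graph on $n$ vertices, and let $\EX(n,F)$ be the family of graphs attaining it. Replacing the number of edges by the spectral radius $\lambda_1$ of the adjacency matrix defines $\spex(n,F)$ and $\SPEX(n,F)$. The systematic study of this spectral problem goes back to Nikiforov \cite{N10}.

Exact results for non-bipartite $F$ are usually proved by a stability argument, and apply only when $n$ is extremely large compared with $F$. This paper removes that restriction for the \emph{odd wheel} $W_{2k+1}=K_1\vee C_{2k}$, where $\vee$ denotes the join.

Both extremal problems for odd wheels lead to the same construction. Let $\mathcal U_{k,\ell}$ be the family of graphs on $\ell$ vertices that have maximum degree at most $k-1$, have $\lfloor (k-1)\ell/2\rfloor$ edges, and contain no path on $2k-1$ vertices. This family is non-empty for $\ell\ge2k$ \cite[Section 2]{Y}. Its members are $(k-1)$-regular precisely when $(k-1)\ell$ is even. For a graph $H$ on $\ell\le n-2$ vertices, put
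\[
J_n(H)=H\vee\big(K_2\cup(n-\ell-2)K_1\big).
\]
Dzido and Jastrz\k{e}bski \cite{DJ} found the Tur\'an numbers of $W_5$ and $W_7$, and Yuan treated the general case.

\begin{theorem}[Yuan \cite{Y}]\label{thm:yuan}
Let $k\ge3$ and let $n$ be sufficiently large. Then
\[
\ex(n,W_{2k+1})=\max_{0\le\ell\le n}\left\{\ell(n-\ell)+\left\lfloor\frac{(k-1)\ell}{2}\right\rfloor+1\right\},
\]
and $\EX(n,W_{2k+1})$ consists of the graphs $J_n(H)$ with $H\in\mathcal U_{k,\ell}$ and $\ell$ attaining the maximum.
\end{theorem}

The spectral counterpart is due to Cioab\u{a}, Desai and Tait for $k\notin\{4,5\}$, and to Zhang for the two remaining values.

\begin{theorem}[Cioab\u{a}, Desai and Tait \cite{CDT}; Zhang \cite{Z}]\label{thm:old}
Let $k\ge3$ and let $n$ be sufficiently large. Every graph in $\SPEX(n,W_{2k+1})$ is $J_n(H)$ for some $H\in\mathcal U_{k,\ell}$ with $|\ell-n/2|\le1$.
\end{theorem}

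The paper \cite{CDT} also settles $k=2$ for large $n$, and identifies $\ell$ unless $k$ is even and $n\equiv2\pmod4$. Its proof, on which \cite{Z} builds, uses the Triangle Removal Lemma, and its last section asks how large $n$ must be in terms of $k$. The closest quantitative result that we know concerns the friendship graph with $k$ triangles, for which Li, Feng and Peng \cite{LFP} avoided the removal lemma and obtained a threshold of order $k^4$. Recent work on odd wheels has addressed graphs with a given number of edges \cite{FZZ} and the signless Laplacian \cite{WM}.

We show that a linear bound suffices. Define
\[
\ell^*=\begin{cases}\lceil n/2\rceil&\text{if $k$ is odd},\\ 2\lfloor (n+2)/4\rfloor&\text{if $k$ is even}.\end{cases}
\]
For even $k$ this is the even integer nearest to $n/2$, with ties broken upwards. In all cases $(k-1)\ell^*$ is even. We begin with the smallest wheel.

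\begin{theorem}\label{thm:k2}
For $k=2$ and $n\ge600$, the only graph in $\SPEX(n,W_5)$ is the join of a maximum matching on $\ell^*$ vertices and a maximum matching on $n-\ell^*$ vertices.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $n\ge300k$. Then
\[
\SPEX(n,W_{2k+1})=\{J_n(H):H\in\mathcal U_{k,\ell^*}\},
\]
and $\spex(n,W_{2k+1})$ is the largest root $y$ of $(y-1)\big(y^2-(k-1)y-\ell^*(n-\ell^*)\big)=2\ell^*$.
\end{theorem}

In particular, the embedded graph $H$ is always regular. For even $k$ and $n\equiv2\pmod4$ the theorem gives $\ell=n/2+1$, whereas Theorem 1.4 in the arXiv version of \cite{Z} states that $\ell=n/2$. The discrepancy comes from the quotient matrix $B_1$ in the proof of that statement. There the complement of a perfect matching on $k-2$ vertices, which is $(k-4)$-regular, receives the diagonal entry $k-3$. Our proofs use nothing from \cite{Z}.

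Most of the argument applies to the number of edges as well.

\begin{theorem}\label{thm:turan}
The conclusion of Theorem \ref{thm:yuan} holds for all $k\ge3$ and $n\ge300k$.
\end{theorem}

Let $n_0(k)$ be the least integer such that the conclusion of Theorem \ref{thm:main} holds for all $n\ge n_0(k)$. The linear order of our bound cannot be improved. One might expect the conclusion to hold as soon as $J_n(H)$ overtakes the clique $K_{2k}$, which happens at $n=(2\sqrt2+o(1))k$. This is false, since $23/8>2\sqrt2$ and we have the following bounds.

\begin{proposition}\label{prop:lower}
For all sufficiently large $k$, we have $23k/8<n_0(k)\le300k$.
\end{proposition}

\subsection*{Organization and notation}

Section \ref{sec:lemmas} collects the tools. In Section \ref{sec:structure} we read off a bipartition of an extremal graph from the neighborhood of a single vertex, which replaces the removal lemma and the stability theorem. Theorem \ref{thm:k2} is proved in Section \ref{sec:k2}, Theorem \ref{thm:turan} in Section \ref{sec:inside}, Theorem \ref{thm:main} in Section \ref{sec:sizes}, and Proposition \ref{prop:lower} in Section \ref{sec:lower}.

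We write $N_X(v)=N(v)\cap X$ and $d_X(v)=|N_X(v)|$. The number of edges inside $X$ is $e(X)$, and the number between disjoint sets $X$ and $Y$ is $e(X,Y)$. The path on $q$ vertices is $P_q$, and $\Delta$ denotes maximum degree. For a vector $x$ indexed by vertices, $x(X)=\sum_{v\in X}x_v$. Finally, $t_+=\max\{t,0\}$.

\section{Background Lemmas}\label{sec:lemmas}

Throughout, $k\ge2$. A graph is $W_{2k+1}$-free exactly when no neighborhood contains $C_{2k}$. Besides the Perron--Frobenius theorem and the fact that $\mathcal U_{k,\ell}$ is non-empty, we need only one earlier result.

\begin{lemma}[Erd\H{o}s and Gallai \cite{EG}]\label{lem:EG}
For $q\ge2$, a $P_q$-free graph on $m$ vertices has at most $(q-2)m/2$ edges.
\end{lemma}

The next lemma is a relative of Nikiforov's bound on the sum of squared degrees in a graph with no $C_{2k}$ \cite{N09}. Its proof is the count of pairs with few common neighbors that is familiar from dependent random choice.

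\begin{lemma}\label{lem:cycle}
Let $X$ and $Y$ be disjoint sets of vertices in a $C_{2k}$-free graph. Then
\[
e(X,Y)\le k|Y|+|X|\sqrt{k|Y|}\qquad\text{and}\qquad \sum_{y\in X}(d_X(y)-k+1)_+\le|X|\sqrt{2k|X|}.
\]
\end{lemma}

\begin{proof}
Take $(Z,c)=(Y,k)$ for the first inequality and $(Z,c)=(X,2k)$ for the second. Call a pair of distinct vertices of $X$ \emph{rich} if it has at least $c$ common neighbors in $Z$, and \emph{poor} otherwise.

Fix $y\in Z$, and suppose that the rich pairs in $N_X(y)$ contain a path $v_1\dots v_k$. We can greedily choose distinct common neighbors $y_i\in Z\setminus\{y,v_1,\dots,v_k\}$ of $v_i$ and $v_{i+1}$ for $1\le i\le k-1$, since fewer than $c$ vertices of $Z$ are excluded at each step. Then $yv_1y_1v_2\dots y_{k-1}v_k$ is a $C_{2k}$, a contradiction.

So, with $s=d_X(y)$, Lemma \ref{lem:EG} shows that $N_X(y)$ contains at least $s(s-1)-(k-2)s=s(s-k+1)$ ordered poor pairs. Each poor pair is counted for fewer than $c$ choices of $y$. Hence
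\[
\sum_{y\in Z}(d_X(y)-k+1)_+^2\le c|X|^2 ,
\]
and both inequalities follow from the Cauchy--Schwarz inequality.
\end{proof}

Call a set of vertices \emph{linked} if any three of its members, not necessarily distinct, have at least $2k$ common neighbors in the whole graph. Both parts of the following lemma adapt arguments from \cite[Lemma 3.5]{CDT}. Using triples only is what allows $k$ to be proportional to $n$.

\begin{lemma}\label{lem:linked}
Let $Y$ be a linked set in a $W_{2k+1}$-free graph $G$.
\begin{enumerate}
\item[(i)] We have $\Delta(G[Y])\le k-1$.
\item[(ii)] If $G[Y]$ is $C_{2k}$-free and $v\in V(G)$, then the graph obtained by deleting the edges at $v$ and joining $v$ to $Y\setminus\{v\}$ is $W_{2k+1}$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $u\in Y$ has neighbors $u_1,\dots,u_k\in Y$, indexed cyclically. Greedily choose distinct vertices $w_i\notin\{u_1,\dots,u_k\}$ with $w_i$ adjacent to $u$, $u_i$ and $u_{i+1}$. Then $u_1w_1\dots u_kw_k$ is a $C_{2k}$ in $N(u)$.

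(ii) A copy of $W_{2k+1}$ in the new graph must contain $v$, and $v$ is not its center. The three neighbors of $v$ in this wheel lie in $Y$, and at most $2k-2$ of their common neighbors in $G$ belong to the wheel. Replacing $v$ by a common neighbor outside the wheel gives a $W_{2k+1}$ in $G$.
\end{proof}

We also record the basic properties of the construction, which are known from \cite{CDT,Y}.

\begin{lemma}\label{lem:J}
Let $H$ have $\ell\le n-2$ vertices and maximum degree at most $k-1$. Then $J_n(H)$ is $W_{2k+1}$-free if and only if $H$ is $P_{2k-1}$-free. If $H$ is $(k-1)$-regular, then $\lambda_1(J_n(H))$ is the unique root $y>k-1$ of
\begin{equation}\label{eq:cubic}
y(y-k+1)=\ell\left(n-\ell+\frac{2}{y-1}\right).
\end{equation}
\end{lemma}

\begin{proof}
A cycle in the neighborhood of a vertex of $H$ uses $j$ vertices of $H$, where $1\le j\le k-1$. It then uses at most $j+1$ other vertices, so it is shorter than $2k$. The neighborhood of an end of the extra edge is $H\vee K_1$, which contains $C_{2k}$ exactly when $H$ contains $P_{2k-1}$. Every remaining neighborhood is $H$ itself. This proves the first statement.

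For $y>k-1$, the left side of \eqref{eq:cubic} increases and the right side decreases, and there is exactly one root. For this root, take the vector equal to $1$ on $H$, to $\ell/(y-1)$ on the ends of the extra edge, and to $\ell/y$ elsewhere. It is a positive eigenvector with eigenvalue $y$.
\end{proof}

\section{Structural results for extremal graphs}\label{sec:structure}

From here to the end of Section \ref{sec:sizes} we assume that $n\ge300k$. We treat two cases together.
\begin{itemize}
\item \emph{The spectral case.} Here $k\ge2$, $G\in\SPEX(n,W_{2k+1})$ and $\lambda=\lambda_1(G)$. The vector $x$ is a non-negative eigenvector for $\lambda$ whose largest entry is $x_z=1$.
\item \emph{The edge case.} Here $k\ge3$ and $G\in\EX(n,W_{2k+1})$. The vector $x$ has all entries $1$, and $z$ is a vertex of maximum degree.
\end{itemize}
Put $A=N(z)$ and $B=V(G)\setminus A$.

In the spectral case, define
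\[
f(j)=j\left(n-j+\frac2{\lambda-1}\right).
\]
Comparing $G$ with $J_n(H)$ for $H\in\mathcal U_{k,\ell^*}$, and using the monotonicity of the two sides of \eqref{eq:cubic}, we get
\begin{equation}\label{eq:lower}
\lambda(\lambda-k+1)\ge f(\ell^*)\ge\frac{n^2}4-1+\frac{n-1}{\lambda-1}>\frac{n^2}4.
\end{equation}
In particular $\lambda>n/2$. In the edge case, comparing $G$ with $J_n(H)$ for $H\in\mathcal U_{k,\ell}$ gives
\begin{equation}\label{eq:loweredge}
2e(G)\ge2\ell(n-\ell)+(k-1)\ell+1\qquad\text{for } 2k\le\ell\le n-2.
\end{equation}

The next lemma contains everything that this section needs from extremality. Counting walks of length two from a vertex of largest entry is a standard device; see for example \cite{N10}.

\begin{lemma}\label{lem:extremal}
In both cases the following hold.
\begin{enumerate}
\item[(i)] We have $x(A)\ge n/2$ and
\[
\sum_{v\in A}(d_A(v)-k+1)x_v+e(A,B)\ge\frac{n^2-k^2}4 .
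\]
\item[(ii)] If $Y\subseteq A$ is linked, then $x(N(v))\ge x(Y)-1$ for every vertex $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the spectral case, $x(A)=\lambda$ and
\[
\lambda^2=\sum_{u\in A}x(N(u))\le\sum_{v\in A}d_A(v)x_v+e(A,B).
\]
Subtract $(k-1)x(A)$ and apply \eqref{eq:lower}.

In the edge case, \eqref{eq:loweredge} with $\ell=\lceil n/2\rceil$ gives $2e(G)\ge n^2/2+(k-1)n/2$. Thus $|A|=n/2+\tau$ with $\tau\ge0$. Every vertex of $B$ has degree at most $|A|$, so $2e(G)\le2e(A)+e(A,B)+|A||B|$. Hence
\[
2e(A)-(k-1)|A|+e(A,B)\ge\frac{n^2}4+\tau^2-(k-1)\tau\ge\frac{n^2-k^2}4.
\]

(ii) Since $Y\subseteq N(z)$, the graph $G[Y]$ is $C_{2k}$-free. So the graph $G'$ described in Lemma \ref{lem:linked}(ii) is $W_{2k+1}$-free. Suppose that $x(Y\setminus\{v\})>x(N(v))$. In the edge case, $G'$ has more edges than $G$, which is impossible. In the spectral case, the Rayleigh quotient of $x$ for $G'$ is at least $\lambda\ge\lambda_1(G')$, so $x$ is also an eigenvector of $G'$ for $\lambda$. The two eigenvalue equations at $v$ then give $x(Y\setminus\{v\})=\lambda x_v=x(N(v))$, a contradiction.
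\end{proof}

It is convenient to measure sizes in units of $\kappa=n/300\ge k$. Write $|A|=(150+t)\kappa$ and $|B|=(150-t)\kappa$, where $t\ge0$. Define
\[
T=\left\{u\in A:\ |B\setminus N(u)|\le\frac{(148-t)\kappa}3\right\},\qquad M=A\setminus T.
\]
Any three vertices of $T$ have at least $2\kappa\ge2k$ common neighbors in $B$, so $T$ is linked. Write $|T|=p\kappa$ and $|M|=q\kappa$, so that $p+q=150+t$. Let $w\kappa^2$ be the number of non-adjacent pairs in $T\times B$.

\begin{lemma}\label{lem:count}
We have $t<19$, $q<15$ and $w<302$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:linked}(i), $\Delta(G[T])\le k-1$. Applying Lemma \ref{lem:cycle} in $G[A]$ with $X=M$ and $Y=T$, we obtain
\begin{align*}
\sum_{v\in A}(d_A(v)-k+1)x_v&\le2e(T,M)+\sum_{v\in M}(d_M(v)-k+1)_+\\
&\le\kappa^2\Big(2p+q\big(2\sqrt p+\sqrt{2q}\big)\Big).
\end{align*}
By the Cauchy--Schwarz inequality, $2\sqrt p+\sqrt{2q}\le\sqrt{6(150+t)}\le30+t/10$. The definition of $M$ gives
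\[
e(A,B)\le\frac{n^2}4-\kappa^2\left(t^2+w+\frac{q(148-t)}3\right).
\]
Substituting these bounds and $p=150+t-q$ into Lemma \ref{lem:extremal}(i) yields
\begin{equation}\label{eq:key}
(t-1)^2+w+\frac{q(640-13t)}{30}\le301.25.
\end{equation}
If $13t>640$, then $q\le300$ shows that the left side is at least $t^2-132t+6401\ge2045$, a contradiction. So all three terms in \eqref{eq:key} are non-negative, which gives $t<19$ and $w<302$. If $q\ge15$, then the left side is at least $t^2-8.5t+321>302$, again a contradiction.
\end{proof}

We can now assign every vertex to one of two parts.

\begin{lemma}\label{lem:partition}
There is a partition $V(G)=L\sqcup R$ with the following properties.
\begin{enumerate}
\item[(i)] Both $G[L]$ and $G[R]$ have maximum degree at most $k-1$.
\item[(ii)] Every vertex has at least $n/2-2k$ neighbors in the other part. In particular, both parts have size between $n/2-2k$ and $n/2+2k$.
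\item[(iii)] Every entry of $x$ is at least $149/150$, and $x(L),x(R)\ge0.49n\ge147k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be any vertex. By Lemma \ref{lem:extremal}, its degree is at least $x(T)-1\ge n/2-|M|-1$. Write the two numbers $d_T(v)$ and $d_B(v)$ as $s\kappa$ and $y\kappa$, in the order that makes $s\le y$. Since $\kappa\ge2$,
\[
s+y\ge149.5-2q>119,
\]
and so $y>59$.

At least $(sy-w)\kappa^2$ edges join $N_T(v)$ to $N_B(v)$. Lemma \ref{lem:cycle}, applied in $G[N(v)]$ with $X$ the smaller of these two sets, gives $sy-w\le y+s\sqrt y$. As $\sqrt y<y/7$, we get $6sy/7\le y+302$, and hence $s<8$. It follows that
\[
y>141-2q>111.
\]

Let $L=\{v:d_T(v)>d_B(v)\}$ and $R=V(G)\setminus L$. Any three vertices of $L$ have more than
\[
\big(3(141-2q)-2p\big)\kappa=(123-4q-2t)\kappa>25\kappa
\]
common neighbors in $T$. Any three vertices of $R$ have more than $(3\cdot111-2\cdot150)\kappa=33\kappa$ common neighbors in $B$. So $L$ and $R$ are both linked, and Lemma \ref{lem:linked}(i) proves (i).

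We have $z\in L$, because $d_B(z)=0$. The set $N_R(z)\subseteq A$ is linked, and it omits at most $k-1$ vertices of $A$. Lemma \ref{lem:extremal} therefore gives
\[
x(N(v))\ge x(A)-k\ge n/2-k\qquad\text{for every } v.
\]
Together with (i), this proves (ii). In the spectral case it also gives $x_v\ge1-k/\lambda\ge149/150$, which is trivially true in the edge case. Finally, both parts have at least $148n/300$ vertices, and $\frac{149}{150}\cdot\frac{148}{300}>0.49$.
\end{proof}

From now on we use only the properties in Lemma \ref{lem:partition}, which are symmetric in $L$ and $R$. Put $\ell=|L|$ and $r=|R|$. The \emph{internal degree} of a vertex is its number of neighbors in its own part.

\section{The proof of Theorem \ref{thm:k2}}\label{sec:k2}

Let $k=2$. By Lemma \ref{lem:partition}, $G$ is a subgraph of the join of a maximum matching on $L$ and a maximum matching on $R$. Every neighborhood in such a join is a matching together with at most one further vertex, so it is $C_4$-free. Since the join is connected and $G$ is extremal, $G$ equals this join.

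It remains to choose the sizes. Consider the join of maximum matchings on $i$ and $j$ vertices, where $i+j=n$, and let $\mu$ be its spectral radius. Let $\varepsilon_i\in\{0,1\}$ be the parity of $i$. Suppose that the Perron vector has sum $X$ on the first part and $Y$ on the second. In the first part, a matched vertex has entry $Y/(\mu-1)$ and an unmatched vertex has entry $Y/\mu$. Hence $(\mu-1)X=(i-\varepsilon_i/\mu)Y$. Multiplying by the symmetric equation gives
\[
(\mu-1)^2=\left(i-\frac{\varepsilon_i}\mu\right)\left(j-\frac{\varepsilon_j}\mu\right).
\]

If $n\equiv0\pmod4$, the balanced partition gives $n^2/4$ and every other partition gives less. If $n$ is odd, the balanced partition gives more than $(n^2-1)/4-2$, since $\mu>(n+1)/4$, and every other partition gives at most $(n^2-9)/4$. If $n\equiv2\pmod4$, the sizes $n/2\pm1$ give $n^2/4-1$. In this case the balanced partition gives $(n/2-1/\mu)^2<n^2/4-1$, since $\mu\le n/2+1$, and every other partition gives at most $n^2/4-4$. In each case the best sizes are $\ell^*$ and $n-\ell^*$. \qed

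\section{The edges inside the parts and the proof of Theorem \ref{thm:turan}}\label{sec:inside}

Let $k\ge3$. We work with the weighted average internal degrees
\[
\alpha=\frac1{x(L)}\sum_{u\in L}d_L(u)x_u,\qquad\beta=\frac1{x(R)}\sum_{v\in R}d_R(v)x_v .
\]
In the spectral case, summing the eigenvalue equations over each part gives
\begin{equation}\label{eq:sums}
(\lambda-\alpha)x(L)=\sum_{v\in R}d_L(v)x_v,\qquad(\lambda-\beta)x(R)=\sum_{u\in L}d_R(u)x_u.
\end{equation}

\begin{lemma}\label{lem:average}
In both cases, $\alpha+\beta>k-1$.
\end{lemma}

\begin{proof}
In the spectral case, \eqref{eq:sums} and \eqref{eq:lower} give
\[
\lambda(\lambda-\alpha-\beta)\le(\lambda-\alpha)(\lambda-\beta)\le\ell r\le n^2/4<\lambda(\lambda-k+1).
\]
In the edge case, \eqref{eq:loweredge} gives $\alpha\ell+\beta r\ge2e(G)-2\ell r>(k-1)\max\{\ell,r\}$.
\end{proof}

Put $m_L=\ell-n/2+2k$ and $m_R=r-n/2+2k$. These numbers are non-negative and sum to $4k$. By Lemma \ref{lem:partition}(ii), each vertex of $L$ has at most $m_R$ non-neighbors in $R$, and each vertex of $R$ has at most $m_L$ non-neighbors in $L$.

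A large internal degree in one part restricts the paths in the other. This idea is used in both \cite{CDT} and \cite{Y}. We need a version whose error is relative to $k/n$.

\begin{lemma}\label{lem:paths}
Suppose that $\Delta(G[L])\ge j\ge2$, and let $q=\lceil2k/j\rceil-1$. Then
\[
\beta\le1.01(q-2)+\frac{2(3m_R+2k)}{147k}\,\Delta(G[R]).
\]
The analogous statement holds with the two parts exchanged.
\end{lemma}

\begin{proof}
Note that $q\ge2$, because $j<k$. We claim that $G[R\setminus S]$ is $P_q$-free for some $S\subseteq R$ with $|S|\le3m_R+2k$.

Suppose not, and let $u\in L$ have neighbors $u_1,\dots,u_j\in L$, indexed cyclically. Since $j\le2k-j\le jq$, we can write $2k-j=q_1+\dots+q_j$ with $1\le q_i\le q$. For $i=1,\dots,j$ in turn, choose a path $Q_i$ on $q_i$ vertices in $R$ that avoids the earlier paths and all non-neighbors of $u$, $u_i$ and $u_{i+1}$. This is possible because at most $3m_R+2k$ vertices are excluded. Then $u_1Q_1u_2Q_2\dots u_jQ_j$ is a $C_{2k}$ in $N(u)$, which proves the claim.

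Lemma \ref{lem:EG} now gives $2e(R)\le(q-2)r+2|S|\Delta(G[R])$. The result follows from $\beta\le2e(R)/x(R)$ and Lemma \ref{lem:partition}(iii).
\end{proof}

Let $a=\Delta(G[L])$ and $b=\Delta(G[R])$, and name the parts so that $a\ge b$. Lemma \ref{lem:average} implies $a+b\ge k$. Thus $b\ge1$ and $a\ge k/2$, and in particular $a\ge2$.

\begin{lemma}\label{lem:degrees}
We have $b\le2$ and $a\ge2k/3$.
\end{lemma}

\begin{proof}
Suppose that $b\ge2$. Apply Lemma \ref{lem:paths} with $j=a$, for which $q\le3$. Then apply it with the parts exchanged and any $j$ with $2\le j\le b$. Since $m_L+m_R=4k$ and $32/147<0.22$, adding the two bounds gives
\[
\alpha+\beta\le1.01\left(\left\lceil\frac{2k}j\right\rceil-2\right)+0.22(k-1).
\]
If $b\ge3$, take $j=3$. The right side is then at most $1.01(2k-4)/3+0.22(k-1)<k-1$. If $k\le5$, take $j=2$. The right side is then at most $k-2+0.03+0.88<k-1$. Both conclusions contradict Lemma \ref{lem:average}.

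So either $b=1$, or $b=2$ and $k\ge6$. In both situations $a\ge k-b\ge2k/3$.
\end{proof}

\begin{lemma}\label{lem:oneedge}
There is exactly one edge in $G[R]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:degrees}, we may apply Lemma \ref{lem:paths} with $j=a$ and $q=2$. Since $m_R\le4k$ and $b\le2$, this gives $\beta\le56/147$. Hence $k-1-\alpha<56/147$. Let $L_0$ be the set of vertices of $L$ with internal degree $k-1$. Then $x(L\setminus L_0)\le(k-1-\alpha)x(L)$, and therefore
\[
|L_0|\ge x(L_0)>\frac{91}{147}\,x(L)\ge91k.
\]

Suppose that $G[R]$ contains two edges. Let $D$ be the set of vertices of $L$ that are non-adjacent to at least one of their ends, so that $|D|\le4m_L\le16k$. As $a\le k-1$, at most $3|D|\le48k$ vertices of $L$ have $(k-1)/3$ or more neighbors in $D$. So some $u\in L_0\setminus D$ has more than $2(k-1)/3$ neighbors in $L\setminus D$, and hence at least $\min\{3,k-1\}$ of them. List $N_L(u)$ cyclically as $u_1,\dots,u_{k-1}$, beginning with these neighbors.

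We build a cycle by filling the $k-1$ gaps between consecutive vertices $u_i,u_{i+1}$. If the two edges form a $P_3$, put this path in the first gap. If they are disjoint, put one in each of the first two gaps. Fill each remaining gap with an unused common neighbor in $R$ of $u$, $u_i$ and $u_{i+1}$. There are at least $r-12k>2k$ such common neighbors, so this is possible. The resulting cycle lies in $N(u)$ and has $(k-1)+(k+1)=2k$ vertices, a contradiction.

Thus $e(R)\le1$, and $b\ge1$ gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:turan}]
Every maximizer in the formula of Theorem \ref{thm:yuan} is within $k$ of $n/2$. So, by Lemma \ref{lem:J}, the graphs listed there exist, are $W_{2k+1}$-free, and have the stated number of edges. Conversely, let $G\in\EX(n,W_{2k+1})$. Lemmas \ref{lem:partition} and \ref{lem:oneedge} give
\[
e(G)\le\ell(n-\ell)+\left\lfloor\frac{(k-1)\ell}2\right\rfloor+1.
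\]
So equality holds and $\ell$ is a maximizer. It follows that $G=J_n(G[L])$ and $e(L)=\lfloor(k-1)\ell/2\rfloor$. Lemma \ref{lem:J} shows that $G[L]\in\mathcal U_{k,\ell}$.
\end{proof}

\section{The sizes of $|L|$ and $|R|$ and the proof of Theorem \ref{thm:main}}\label{sec:sizes}

We now restrict attention to the spectral case, with $k\ge3$.

\begin{lemma}\label{lem:complete}
Every vertex of $L$ is adjacent to every vertex of $R$.
\end{lemma}

\begin{proof}
The graph $G$ is the union of a bipartite graph and a graph of maximum degree at most $k-1$, so $\lambda\le n/2+k-1$. Thus $(n-1)/(\lambda-1)>1.9$, and \eqref{eq:lower} gives $\lambda(\lambda-k+1)>n^2/4+0.9$.

Suppose that $u\in L$ and $v\in R$ are non-adjacent. By \eqref{eq:sums} and Lemma \ref{lem:partition}(iii),
\[
(\lambda-k+1)(\lambda-\beta)\le\left(\ell-\frac{x_v}{x(R)}\right)\left(r-\frac{x_u}{x(L)}\right)\le\left(\ell-\frac{0.99}r\right)\left(r-\frac{0.99}\ell\right)<\frac{n^2}4-1.9.
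\]
By Lemma \ref{lem:oneedge}, $\beta\le2/(0.49n)$, and so $\beta(\lambda-k+1)<2.1$. Adding these two bounds gives $\lambda(\lambda-k+1)<n^2/4+0.2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:regular}
We have $\ell=\ell^*$, and $G[L]$ is $(k-1)$-regular.
\end{lemma}

\begin{proof}
The two ends of the edge in $R$ have entry $x(L)/(\lambda-1)$, and the other vertices of $R$ have entry $x(L)/\lambda$. Therefore
\begin{equation}\label{eq:ratio}
\frac{x(R)}{x(L)}=\frac1\lambda\left(r+\frac2{\lambda-1}\right).
\end{equation}
By \eqref{eq:sums} we have $(\lambda-\alpha)x(L)=\ell\,x(R)$, and so $\lambda(\lambda-\alpha)=f(\ell)$. Subtracting \eqref{eq:lower} gives
\begin{equation}\label{eq:deficit}
0\le\lambda(k-1-\alpha)\le f(\ell)-f(\ell^*).
\end{equation}
If $\ell=\ell^*$, then $\alpha=k-1$. Since all entries of $x$ are positive, $G[L]$ is then $(k-1)$-regular. It remains to rule out $\ell\ne\ell^*$.

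The function $f$ is a concave quadratic whose maximum is at $n/2+1/(\lambda-1)$, strictly between $n/2$ and $n/2+1/4$. Its values at the integers are thus distinct. The largest is at $\lceil n/2\rceil$. The second largest is at $(n-1)/2$ for odd $n$, and at $n/2+1$ for even $n$. By definition, $\ell^*$ is the first of these points unless $k$ is even and $\lceil n/2\rceil$ is odd, in which case it is the second.

So if $\ell\ne\ell^*$, then \eqref{eq:deficit} forces $k$ to be even and $\ell=\lceil n/2\rceil$ to be odd. In that situation
\begin{equation}\label{eq:gap}
f(\ell)-f(\ell^*)=\begin{cases}\dfrac2{\lambda-1}&\text{if $n$ is odd},\\[8pt] 1-\dfrac2{\lambda-1}&\text{if $n$ is even}.\end{cases}
\end{equation}
The integer $\sigma=\sum_{u\in L}(k-1-d_L(u))=(k-1)\ell-2e(L)$ is odd, and hence positive. Moreover,
\[
\lambda(k-1-\alpha)\ge\frac{0.99\,\sigma\lambda}{\ell}>0.98\,\sigma.
\]
By \eqref{eq:deficit} and \eqref{eq:gap}, $n$ is even and $\sigma=1$.

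Now $\ell=r=n/2$. Let $u$ be the unique vertex of $L$ with internal degree $k-2$. Using \eqref{eq:ratio} and $x(L)\le n/2<\lambda$, we obtain
\begin{equation}\label{eq:last}
\lambda(k-1-\alpha)=\frac{\lambda x_u}{x(L)}=\frac{x(R)+x(N_L(u))}{x(L)}\ge\frac{n/2+0.99(k-2)}\lambda\ge\frac{n/2+0.66(k-1)}\lambda,
\end{equation}
where the last step uses $k\ge4$. On the other hand,
\[
\lambda(\lambda-k+1)\le f(n/2)\le\frac{n^2}4+3<\left(\frac n2+0.66(k-1)\right)\left(\frac n2-0.34(k-1)\right),
\]
so $\lambda<n/2+0.66(k-1)$. Then \eqref{eq:last} gives $\lambda(k-1-\alpha)>1$, contrary to \eqref{eq:deficit} and \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:oneedge}, \ref{lem:complete} and \ref{lem:regular}, every $G\in\SPEX(n,W_{2k+1})$ equals $J_n(H)$ for a $(k-1)$-regular graph $H$ on $\ell^*$ vertices. Lemma \ref{lem:J} shows that $H\in\mathcal U_{k,\ell^*}$. It also shows that all graphs $J_n(H)$ with $H\in\mathcal U_{k,\ell^*}$ are $W_{2k+1}$-free and have the same spectral radius, so all of them are extremal. Multiplying \eqref{eq:cubic} by $y-1$ gives the stated cubic.
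\end{proof}

\section{The proof of Proposition \ref{prop:lower}}\label{sec:lower}

The upper bound is Theorem \ref{thm:main}. For the lower bound, let $k$ be large and let $n=\lfloor23k/8\rfloor$. Take an independent set $I$ of size $\lfloor k/2\rfloor$, a $(2k-1-|I|)$-regular graph $F$ on $2k-2$ vertices, and a clique $K$ on the remaining $3k/8+O(1)$ vertices. Let $G_0=I\vee(F\cup K)$.

Every vertex outside $I$ has degree less than $2k$. The neighborhood of a vertex of $I$ is $F\cup K$, whose components have fewer than $2k$ vertices. Hence $G_0$ is $W_{2k+1}$-free.

The partition into $I$, $F$ and $K$ is equitable. As $k\to\infty$, its quotient matrix divided by $k$ tends to
\[
Q=\begin{bmatrix}0&2&3/8\\1/2&3/2&0\\1/2&0&3/8\end{bmatrix}.
\]
For $v=(1,\,0.957,\,0.3)^T$ we have $Qv=(2.0265,\,1.9355,\,0.6125)^T$, which exceeds $2.022\,v$ in every coordinate. So $\lambda_1(G_0)>2.022k$ for large $k$.

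On the other hand, \eqref{eq:cubic} shows that every graph $J_n(H)$ with $H\in\mathcal U_{k,\ell^*}$ has spectral radius
\[
\frac{k+\sqrt{k^2+n^2}}2+O(1)=\frac{8+\sqrt{593}}{16}\,k+O(1),
\]
and $(8+\sqrt{593})/16<2.022$. For large $k$ none of these graphs is extremal, so $n_0(k)>23k/8$. \qed

\section{Conclusion}

We have described $\SPEX(n,W_{2k+1})$ completely for all $k\ge2$ and $n\ge300k$, and shown that the threshold for this description is $\Theta(k)$. We have not determined the best constant, and the extremal graphs for $2k<n<300k$ remain unknown in general. The main losses in our argument come from Lemma \ref{lem:cycle} and from the requirement that every triple in a linked set have many common neighbors. We expect the true constant to be much nearer to our lower bound.

\begin{problem}
Does $n_0(k)/k$ converge as $k\to\infty$? Is $n_0(k)\le3k$ for all large $k$?
\end{problem}

\end{document}
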